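\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cI{\mathcal{I}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Normal forms determine generic polynomial Hamiltonians]{Period functions and Birkhoff normal forms determine generic polynomial Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when two polynomial Hamiltonians have the same Birkhoff normal form, a question which contains the isochronicity problem. We prove that a generic Hamiltonian of degree $d$ is determined by its normal form at one equilibrium, among all Hamiltonians of degree at most $d$, up to a linear symplectic or antisymplectic map. This holds for $d\geq 3$ in the plane, where the genericity condition is explicit, and for $d\geq 6$ in any number of degrees of freedom. In the plane we also prove, with no genericity assumption, that the first $2d^4$ terms of the correction decide isochronicity, and that the variety of complex isochronous Hamiltonians has dimension $d^2/4+O(d)$.
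\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and main results}

\section{The inverse problem for the period function}

Let $H(x,y)$ be a real or complex polynomial with a nondegenerate critical point at the origin, and $H(0)=0$. Its \emph{period function} is the analytic germ
\[
T_H(h)=\int_{\gamma(h)}\frac{dx\wedge dy}{dH},
\]
where $\gamma(h)\subset\{H=h\}$ is the cycle vanishing at the origin. It is defined up to sign. At a real center it is the period of the orbit of energy $h$. Knowing $T_H$ amounts to knowing the Birkhoff normal form of $H$, and in this form the following question makes sense in every dimension.

\medskip
\noindent\textbf{Problem.} \emph{When do two polynomial Hamiltonians have the same Birkhoff normal form?}
\medskip

The case where one of them is quadratic is the isochronicity problem. It was studied through monodromy by Gavrilov \cite{Ga}, who related it to the Jacobian conjecture, and recently by Dong \cite{Do} and Dong and Yang \cite{DY}. Nontrivial examples are due to Cima, Ma\~nosas and Villadelprat \cite{CMV}. Motivated by a conjecture of Jarque and Villadelprat \cite{JV}, Cresson and Palafox \cite{CP} used the correction of \'Ecalle and Vallet \cite{EV} to find nonisochronous families of arbitrary degree. They describe the isochronous set by infinitely many torus-invariant polynomials and ask for an effective finite description.

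For analytic Hamiltonians the normal form carries little information. Even for $y^2/2+V(x)$, the potentials with a given period function depend on an arbitrary function (see Treschev \cite{Tr}). Uniqueness has been obtained under symmetry assumptions, as in the theorem of Guillemin and Uribe on potentials which are even in each variable \cite{GU}, or from the richer quantum normal form (see \cite{We}). We show that for generic polynomials the classical normal form is enough.

\section{Main results}

Throughout, $d\geq3$ is a bound for the degree of the \emph{Hamiltonian}. We extend to all dimensions a term used by Ilyashenko in the plane.

\begin{dfn}
A polynomial of degree $d$ on $\C^N$ is \emph{ultra-Morse} if it has $\mu=(d-1)^N$ distinct complex critical values.
\end{dfn}

The polynomials of degree $d$ outside a proper algebraic subset are ultra-Morse.

\begin{theorem}\label{plane}
Let $H$ and $K$ be planar polynomials vanishing at the origin and having a nondegenerate critical point there. Assume that $H$ is ultra-Morse of degree $d$ and that $\deg K\leq d$. If
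\[
T_K(h)=\pm T_H(h)+O(h^{2d^4}),
\]
then $K=H\circ A$ for a unique linear map $A$, and $\det A=\pm1$. If $H$ and $K$ are real, so is $A$.
\end{theorem}

No genericity is required of $K$. Some condition on $H$ is needed, as $x^2+(y+x^2)^2$ and $x^2+y^2$ have the same period function. The bound on $\deg K$ is needed too, since one can compose $H$ with any area-preserving polynomial automorphism fixing the origin.

For $n$ degrees of freedom we use coordinates $(x_j,y_j)$ on $\C^{2n}$, the form $\sum dx_j\wedge dy_j$ and the actions $I_j=x_jy_j$. Fix $\lambda_1,\dots,\lambda_n$ linearly independent over $\Q$. Let $\cP_d$ be the affine space of Hamiltonians
\[
H=H_2+H_3+\dots+H_d,\qquad H_2=\sum_j\lambda_jI_j,
\]
with $H_k$ homogeneous of degree $k$. Let $B_H\in\C[[I]]$ be the Birkhoff normal form of $H$. It is unchanged by the torus $\T$ of maps $(x_j,y_j)\mapsto(c_jx_j,c_j^{-1}y_j)$, and by the antisymplectic involution $\sigma$ exchanging every $x_j$ with $y_j$. Put $\cG=\T\cup\T\sigma$.

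\begin{theorem}\label{birkhoff}
Let $n\geq1$ and $d\geq3$.
\begin{enumerate}
\item[a)] If $H\in\cP_d$ is ultra-Morse of degree $d$, $K\in\cP_d$ and $B_K=B_H$, then $K=H\circ A$ for a linear map $A$.
\item[b)] Assume $n=1$ or $d\geq6$. There is a nonempty Zariski open set $U\subset\cP_d$ such that, for all $H\in U$ and $K\in\cP_d$,
\[
B_K=B_H\quad\Longleftrightarrow\quad K=H\circ A\ \text{ for some }A\in\cG .
\]
\end{enumerate}
\end{theorem}

For real $\lambda_j$, the real Hamiltonians with quadratic part $\sum\lambda_j(q_j^2+p_j^2)/2$, written in the usual complex coordinates, are Zariski dense in $\cP_d$. So the theorem applies to generic real elliptic equilibria. The only ambiguity is then a rotation in each plane $(q_j,p_j)$ and the reversal $p\mapsto-p$. We assume neither a Diophantine condition nor convergence of the normal form.

By noetherianity, finitely many Birkhoff coefficients suffice to test the equality $B_K=B_H$ on $\cP_d$. Invariants which separate generic orbits generate the field of invariants \cite[\S2.1]{PV}. Hence:

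\begin{cor}
If $n=1$ or $d\geq6$, the coefficients of $B_H$ generate the field of $\cG$-invariant rational functions on $\cP_d$.
\end{cor}

Both theorems rest on a statement in which only the volume form appears.

\begin{theorem}\label{volume}
Let $H$ and $K$ be polynomials on $\C^N$, $N\geq2$, vanishing at the origin and having a nondegenerate critical point there. Assume that $H$ is ultra-Morse of degree $d$ and that $\deg K\leq d$. If the formal Laplace expansions at the origin of $\int e^{-H/t}dz$ and $\int e^{-K/t}dz$ agree up to sign, then $K=H\circ A$ for a unique linear map $A$, and $\det A=\pm1$. If $H$ and $K$ are real, so is $A$.
\end{theorem}

The last theorem concerns all planar Hamiltonians. For $n=1$, let $\cI_d\subset\cP_d$ be the set of $H$ such that $T_H$ is constant. As in \cite{CP}, $Carr_{2j}$ denotes the term of depth $2j$, that is of degree $2j+1$, in the correction of the Hamiltonian vector field.

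\begin{theorem}\label{effective}
Let $d\geq3$.
\begin{enumerate}
\item[a)] Let $H$ and $K$ be planar polynomials of degree at most $d$, vanishing at the origin and having a nondegenerate critical point there. If $T_H-T_K=O(h^{2d^4})$, then $T_H=T_K$.
\item[b)] The set $\cI_d$ is defined by the equations $Carr_{2j}=0$, $1\leq j\leq2d^4$.
\item[c)] We have $\lfloor (d+1)^2/4\rfloor-2\leq\dim\cI_d\leq\lfloor d^2/4\rfloor+2d-5$.
\end{enumerate}
\end{theorem}

Part b) answers the question of \cite{CP} for Hamiltonian systems, at the level of sets. Part c) shows how exceptional isochronicity is. The generic fibre of $H\mapsto T_H$ on $\cP_d$ is a curve, while the isochronous fibre has about half the dimension of $\cP_d$.

Several ingredients are classical. The differential systems of Part \ref{laplace} are those of the Brieskorn lattice of a tame polynomial, with its filtration at infinity (see Sabbah \cite{Sa}, and Novikov \cite{No} in the plane). Recovering a polynomial from its periods through its Jacobian ideal is the guiding idea of Torelli theorems for hypersurfaces \cite{Don}. Polynomials have also been recovered from whole families of integrals: a matrix of exponential periods in one variable \cite{BP}, moments of a sublevel set \cite{La}, or correlated Gaussian moments \cite{As}. Theorem \ref{volume} uses one series at one point. Part a) of Theorem \ref{effective} adapts to arbitrary Hamiltonians the Wronskian argument of Marde\v si\'c for generic ones \cite{Ma}. The upper bound in c) is deduced from a theorem of Dong \cite{Do}.

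\section{Plan of the paper}

Part \ref{laplace} introduces the Laplace series and shows that their values at one critical point of an ultra-Morse polynomial control their values at all the others. Part \ref{variety} proves Theorem \ref{effective}. Part \ref{proofs} proves Theorems \ref{volume}, \ref{plane} and \ref{birkhoff}, in this order. We end with the questions left open. Two technical lemmas are proved in the Appendix.

\part{Laplace series of a polynomial Hamiltonian}\label{laplace}
\setcounter{section}{0}

\section{Definition and general properties}

Let $p$ be a nondegenerate critical point of a polynomial $F$ on $\C^N$. Write
\[
F(p+z)=u+\tfrac12\,z^{T}Ez+\rho(z),\qquad \rho=O(|z|^3),
\]
and choose a square root of $\det E$.

\begin{dfn}
The \emph{Laplace series} of $g\in\C[t,z]$ at $p$ is
\[
\la{g}_{F,p}=(\det E)^{-1/2}\Big[\exp\Big(\frac t2\,\partial^{T}E^{-1}\partial\Big)\big(g(t,p+z)\,e^{-\rho(z)/t}\big)\Big]_{z=0}\in\C[[t]].
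\]
We put $S_F=\la{1}_{F,0}$ when $p=0$.
\end{dfn}

Thus $(2\pi t)^{N/2}e^{-u/t}\la{g}_{F,p}$ is the formal expansion at $p$ of $\int ge^{-F/t}dz$. The hypothesis of Theorem \ref{volume} reads $S_K=\pm S_H$. Set
\[
\nabla=t^2\frac{d}{dt}+\frac N2\,t .
\]
This operator raises the order of a Laurent series by at least one. We use the following standard facts (see \cite[Parts II and III]{AGV}). In them $g\in\C[z]$.

\begin{enumerate}
\item[(L1)] We have $\la g=g(p)(\det E)^{-1/2}+O(t)$. For fixed $E$, the coefficients of $\la g$ are polynomials in those of $\rho$ and $g$.
\item[(L2)] Integration by parts and differentiation in $t$ give
\[
\la{g\,\partial_iF}=t\la{\partial_ig},\qquad \la{Fg}=(\nabla+u)\la g .
\]
\item[(L3)] If $\varphi$ is a formal diffeomorphism fixing $0$ with constant Jacobian $c$, then $S_{F\circ\varphi}=\pm c^{-1}S_F$.
\item[(L4)] If $\la g=\sum c_kt^k$ and $\gamma(h)$ is the cycle vanishing at $p$, then
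\[
\int_{\gamma(h)}\frac{g\,dz}{dF}=\pm(2\pi)^{N/2}\sum_{k\geq0}\frac{c_k}{\Gamma(N/2+k)}\,(h-u)^{N/2+k-1}.
\]
\end{enumerate}
In particular, for $N=2$, the series $S_H$ and $T_H$ determine each other.

\section{Reduction to a monomial basis}

Write $F_d$ for the homogeneous part of degree $d$ of $F$. The next lemma is proved in the Appendix.

\begin{lem}\label{bezout}
Let $F$ have degree at most $d$ and at least $\mu$ distinct critical values. Then $F$ has exactly $\mu$ critical points, all nondegenerate, and the origin is the only critical point of $F_d$. In particular $F$ is ultra-Morse of degree $d$.
\end{lem}

Suppose that $\deg F=d$ and that $F_d$ has an isolated critical point. The graded algebra $\C[z]/(\partial_1F_d,\dots,\partial_NF_d)$ has dimension $\mu$. Choose a basis of monomials $e_1,\dots,e_\mu$. It contains $1,z_1,\dots,z_N$, because $d\geq3$. Give the weight $1$ to each $z_i$ and the weight $d$ to $t$.

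\begin{lem}\label{reduction}
Every $g\in\C[t,z]$ of weight at most $k$ can be written
\begin{equation}\label{red}
g=\sum_mq_m(t)e_m+\sum_i\big(a_i\,\partial_iF-t\,\partial_ia_i\big),
\end{equation}
where $q_m\in\C[t]$, $a_i\in\C[t,z]$, each $q_me_m$ has weight at most $k$, and each $a_i$ has weight at most $k-d+1$. Consequently $\la g=\sum q_m\la{e_m}$ at every nondegenerate critical point.
\end{lem}

\begin{proof}
It is enough to treat $g\in\C[z]$, by induction on $k=\deg g$. Write the top degree part of $g$ as $\sum c_me_m+\sum a_i\partial_iF_d$, with all terms homogeneous of degree $k$. Then
\[
g-\sum c_me_m-\sum(a_i\partial_iF-t\partial_ia_i)=g_1+tg_2,
\]
with $g_1,g_2\in\C[z]$, $\deg g_1<k$ and $\deg g_2\leq k-d$. The induction hypothesis applies to $g_1$ and $g_2$. The last assertion follows from (L2).
\end{proof}

In the rest of this part, $H$ is ultra-Morse of degree $d$, with critical points $p_1=0,p_2,\dots,p_\mu$ and critical values $u_1=0,u_2,\dots,u_\mu$. We write $\la g_j=\la g_{H,p_j}$.

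Setting $t=0$ in \eqref{red} shows that the $e_m$ span the functions on the critical set. So the matrix $(e_m(p_j))$ is invertible. In particular \emph{the critical points do not lie in an affine hyperplane}, and by (L1)
\begin{equation}\label{Pi}
\Pi=\big(\la{e_m}_j\big)_{m,j}\in GL_\mu(\C[[t]]).
\end{equation}

\begin{lem}\label{system}
Let $v$ be the column $(\la{e_m}_1)_m$ and let $\delta=\diag(\deg e_m/d)$. Then
\[
\nabla v=\Big(t\delta+\frac Nd\,t+R(t)\Big)v,
\]
where $R$ is a polynomial matrix and $t^{-\delta}R\,t^{\delta}=O(t^{1-1/d})$ as $t\to+\infty$.
\end{lem}

\begin{proof}
By Euler's formula, $H=\frac1d\sum z_i\partial_iH+r$ with $\deg r\leq d-1$. By (L2),
\[
\nabla\la{e_m}_1=\la{He_m}_1=t\,\frac{\deg e_m+N}{d}\,\la{e_m}_1+\la{re_m}_1 .
\]
Lemma \ref{reduction} gives $\la{re_m}_1=\sum_l R_{ml}\la{e_l}_1$ with $d\deg R_{ml}+\deg e_l\leq\deg e_m+d-1$.
\end{proof}

\section{The fundamental Lemma}

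\begin{lem}[Fundamental Lemma]\label{fund}
The series $\la{e_1}_1,\dots,\la{e_\mu}_1$ are linearly independent over $\C(t)$. Their span $M\subset\C((t))$ is stable under $\nabla$ and has the basis $S_H,\nabla S_H,\dots,\nabla^{\mu-1}S_H$. For each $j$ there is a $\C(t)$-linear map $\tau_j:M\to\C((t))$ such that
\begin{equation}\label{tau}
\tau_j\la g_1=\la g_j\quad(g\in\C[t,z]),\qquad \tau_j\circ\nabla=(\nabla+u_j)\circ\tau_j .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\sum q_m\la{e_m}_1=0$ with $q_m\in\C[t]$. By (L2), a term $t\,\partial_1a$ can be replaced by $a\,\partial_1H$ without changing any Laplace series. Repeating this, we find $g\in\C[z]$ with $\la g_j=\sum q_m\la{e_m}_j$ for all $j$.

Take a distinguished basis of vanishing cycles $\gamma_1,\dots,\gamma_\mu$ in a regular fibre of $H$. For small $\varepsilon$, the polynomial $\varepsilon^dH(z/\varepsilon)$ is a morsification of the isolated singularity $H_d$. By the theorem of Gabrielov and Lazzeri \cite[Chapter 3]{AGV}, the graph which joins $i$ and $j$ when $\gamma_i\cdot\gamma_j\neq0$ is therefore connected.

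By (L4), the integral of $g\,dz/dH$ over $\gamma_i(h)$ vanishes identically if and only if $\la g_i=0$. Assume that it does. Continuing around $u_j$, the Picard--Lefschetz formula shows that the integral over $\gamma_i\pm(\gamma_i\cdot\gamma_j)\gamma_j$ vanishes too. So $\la g_j=0$ for every neighbour $j$ of $i$. As $\la g_1=0$, all the $\la g_j$ vanish, and \eqref{Pi} gives $q_m=0$ for all $m$.

We may now define $\tau_j$ by $\tau_j\la{e_m}_1=\la{e_m}_j$. The stability of $M$ and \eqref{tau} follow from Lemma \ref{reduction} and (L2). Finally $\nabla^bS_H=\la{H^b}_1$, and $\tau_j\la{H^b}_1=u_j^b\la1_j+O(t)$. The Vandermonde determinant of the $u_j$ is not zero, so the series $\nabla^bS_H$, $0\leq b<\mu$, are independent over $\C(t)$.
\end{proof}

\part{The variety of isochronous Hamiltonians}\label{variety}
\setcounter{section}{0}

In this part $N=2$ and $\mu=(d-1)^2$. We prove Theorem \ref{effective}.

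\section{An effective system of equations}

We recall three facts about an arbitrary nonconstant planar polynomial $H$ of degree at most $d$.
\begin{itemize}
\item Outside a finite set of values, $H$ is a locally trivial fibration. Its fibre is a smooth affine plane curve of degree at most $d$, so its first Betti number $b$ is at most $\mu$.
\item The local monodromies $m_c$ on the first homology group satisfy $\sum_{c\in\C}\rk(m_c-\mathrm{Id})\leq b$. Indeed this group is the direct sum of the groups of cycles vanishing at the various $c$, and $m_c-\mathrm{Id}$ takes its values in the summand attached to $c$ \cite{Br,NN}.
\item Near every point of $\C\cup\{\infty\}$, with local coordinate $s$, an integral $a_\gamma(h)=\oint_{\gamma(h)}y\,dx$ is a finite sum of terms $s^\alpha(\log s)^k\phi(s)$, with $\alpha\in\Q$ and $\phi$ holomorphic. This is the content of the regularity and monodromy theorems \cite{De}.
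\end{itemize}
The \emph{order} of such a sum is the least exponent of $s$ which occurs in it. The next lemma is proved in the Appendix.

\begin{lem}\label{growth}
There are integers $\kappa_c\geq0$, $c\in\C\cup\{\infty\}$, with $\sum\kappa_c\leq2d$, such that every integral $a_\gamma$ has order at least $-\kappa_c$ at $c$.
\end{lem}

\subsection*{Proof of Theorem \ref{effective} a)}

Suppose $T_H\neq T_K$. Let $f$ be the difference of the integrals of $y\,dx$ over the vanishing cycles of $H$ and $K$, oriented so that $df/dh=T_H-T_K$. It is holomorphic at $0$ and vanishes there to some finite order $k$.

Let $V$ be the complex span of all the analytic continuations of $f$, and $r=\dim V$. Let $\nu_c$ be the rank of $m_c-\mathrm{Id}$ on $V$. As a monodromy module, $V$ is a subquotient of the direct sum of the two homology groups. Hence $r\leq2\mu$ and $\sum_{c\in\C}\nu_c\leq2\mu$. Adding the integers given by Lemma \ref{growth} for $H$ and $K$, we obtain $\kappa_c$ with $\sum\kappa_c\leq4d$ such that all elements of $V$ have order at least $-\kappa_c$ at $c$.

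Let $W$ be the Wronskian of a basis of $V$. Monodromy multiplies it by constants, so $dW/W$ is a rational form. Its residue $w_c$ at $c$ is the order of $W$, and the sum of all the $w_c$, including $w_\infty$, is zero.

If a basis of $V$ has orders $s_1,\dots,s_r$ at a finite point $c$, then $w_c\geq\sum s_i-\binom r2$. The elements fixed by $m_c$ are meromorphic at $c$. They have a basis with $r-\nu_c$ distinct integer orders, all at least $-\kappa_c$. Completing this basis, we obtain
\[
w_c\geq-r\kappa_c+\binom{r-\nu_c}2-\binom r2\geq-r\kappa_c-(r-1)\nu_c .
\]
At $c=0$ one of these distinct orders is $k$, and the same count gives
\[
w_0\geq k-r\kappa_0-(r-1)(\nu_0+1).
\]
At infinity differentiation in $h$ raises the order, so $w_\infty\geq-r\kappa_\infty+\binom r2$. Summing,
\[
k\leq4dr+(r-1)(2\mu+1)-\binom r2 .
\]
The right side increases with $r$ for $r\leq2\mu$. Therefore
\[
k<2\mu^2+(8d+1)\mu=2d^4-3d^2-2d+3<2d^4,
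\]
which contradicts the hypothesis. \qed

\subsection*{Proof of Theorem \ref{effective} b)}

Let $X$ be the vector field of $H\in\cP_d$. By \cite{EV}, $X-Carr(X)$ is formally linearizable, and $Carr(X)=0$ if and only if $X$ is. So $Carr(X)=0$ on $\cI_d$. Conversely, let $Carr_{2j}=0$ for $j\leq m=2d^4$. Then $X$ is linearizable up to terms of degree at least $2m+3$. Hence its normal form has no nonlinear term of lower degree, and $T_H(h)=T_H(0)+O(h^{m+1})$. Part a), with $K=H_2$, shows that $T_H$ is constant. \qed

\section{Dimension}

We prove Theorem \ref{effective} c). If $H-H_2$ contains only monomials $x^iy^j$ with $i>j$, no product of them is a power of $xy$. The definition of $S_H$ then shows that it is constant. This gives a linear subspace of $\cI_d$ of dimension
\[
\sum_{k=3}^d\lceil k/2\rceil=\lfloor(d+1)^2/4\rfloor-2 .
\]

For the upper bound we use the following theorem of Dong \cite{Do}: if a complex planar polynomial of degree $k$ has an isochronous Morse point, then its part of degree $k$ has a linear factor of multiplicity at least $k/2$. The binary forms of degree $k$ with this property form a closed cone of dimension at most $\lfloor k/2\rfloor+2$. Choose a linear space $W_k$ of forms of degree $k$, of codimension at most $\lfloor k/2\rfloor+2$, which meets this cone only at $0$. Then $H_2+W_3+\dots+W_d$ meets $\cI_d$ only at $H_2$.

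Every irreducible component of $\cI_d$ is stable under $H\mapsto s^{-2}H(sx,sy)$, and so contains $H_2$. Its dimension is therefore at most
\[
\sum_{k=3}^d\big(\lfloor k/2\rfloor+2\big)=\lfloor d^2/4\rfloor+2d-5 .
\]
This completes the proof of Theorem \ref{effective}. \qed

\part{Proof of the main results}\label{proofs}
\setcounter{section}{0}

\section{Proof of Theorem \ref{volume}}

Choose the square roots so that $S_K=S_H=S$. We keep the notation of Part \ref{laplace} for $H$, and write $\la g_K=\la g_{K,0}$. We recover in turn the critical values of $K$, its critical points, and $K$ itself.

\subsection{The critical values}

At this stage $K$ may be arbitrarily degenerate at infinity and may have nonisolated critical points.

\begin{lem}\label{values}
Every $u_j$ is a critical value of $K$.
\end{lem}

\begin{proof}
Let $L=\{\la g_K:g\in\C[t,z]\}$, and let $L_m\subset L$ be the subspace obtained from the $g$ of weight at most $dm$. We claim that
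\begin{equation}\label{count}
\dim_\C L_m\leq\mu(m+1).
\end{equation}
Put $K_\varepsilon=K+\varepsilon\sum z_i^d$. For all but finitely many $\varepsilon$, its part of degree $d$ has an isolated critical point, and Lemma \ref{reduction} gives the bound \eqref{count} for $K_\varepsilon$. Since $d\geq3$, the quadratic part of $K_\varepsilon$ does not depend on $\varepsilon$. By (L1), the coefficients of $\la g_{K_\varepsilon,0}$ are polynomials in $\varepsilon$. A bound on the rank of a polynomial matrix persists at $\varepsilon=0$, which proves \eqref{count}.

Let $\Lambda$ be the $\C[t]$-module generated by $S,\nabla S,\dots,\nabla^{\mu-1}S$. By the Fundamental Lemma it is free of rank $\mu$. By (L2), $t^a\nabla^bS=\la{t^aK^b}_K$, and this lies in $L_m$ when $a+b\leq m$. So $\Lambda\subset L$ and, for $m\geq\mu$,
\[
\dim_\C(\Lambda\cap L_m)\geq\mu(m+1)-\frac{\mu(\mu-1)}2 .
\]
Comparing with \eqref{count}, we find $\dim_\C L/\Lambda\leq\mu(\mu-1)/2$. Hence $\chi L\subset\Lambda$ for some nonzero $\chi\in\C[t]$. It follows that $L\subset M$ and that $\tau_j(L)\subset\chi^{-1}\C[[t]]$.

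The orders of the series $\tau_j\la g_K$, $g\in\C[z]$, are thus bounded below. These series are not all zero, since $\tau_jS=\la1_j$. Let $\nu$ be their least order, and let $\phi(g)$ be the coefficient of $t^\nu$ in $\tau_j\la g_K$. Then $\phi$ is a nonzero linear form on $\C[z]$. By (L2) and \eqref{tau},
\[
\tau_j\la{g\,\partial_iK}_K=t\,\tau_j\la{\partial_ig}_K,\qquad
\tau_j\la{(K-u_j)g}_K=\nabla\tau_j\la g_K .
\]
Both right sides have order greater than $\nu$. So $\phi$ vanishes on the ideal $(\partial_1K,\dots,\partial_NK,K-u_j)$, which is therefore proper. The Nullstellensatz gives the result.
\end{proof}

By Lemma \ref{bezout}, $K$ is ultra-Morse of degree $d$, and Part \ref{laplace} applies to it. We mark the corresponding objects with a prime, and number the critical points so that $K(p_j')=u_j$. In particular $p'_1=0$. We have $M'=M$, as both are spanned by the $\nabla^bS$.

\subsection{The critical points}

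\begin{lem}\label{prop}
There are nonzero constants $c_j$ such that $\tau_j=c_j\tau_j'$.
\end{lem}

\begin{proof}
By \eqref{Pi} for $K$, the $\tau'_k$ form a basis over $\C((t))$ of the space of $\C(t)$-linear maps $M\to\C((t))$. Write $\tau_j=\sum f_k\tau'_k$. The second identity in \eqref{tau}, for $H$ and for $K$, gives
\[
t^2\frac{df_k}{dt}=(u_k-u_j)f_k .
\]
Comparing orders, $f_k=0$ for $k\neq j$. Moreover $f_j$ is constant, and it is not zero since $\tau_j\neq0$.
\end{proof}

\begin{lem}\label{points}
There is an invertible linear map $A$ with $A(p'_j)=p_j$ for all $j$.
\end{lem}

\begin{proof}
The entries of $v$ and of $v'$ are two bases of $M$. So $v=Qv'$ with $Q\in GL_\mu(\C(t))$. Applying the $\tau_j$ and Lemma \ref{prop}, we get $\Pi=Q\,\Pi'\diag(c_j)$. By \eqref{Pi}, $Q$ has no pole at $t=0$. Lemma \ref{system} gives
\[
t^2\frac{dQ}{dt}=(t\delta+R)Q-Q(t\delta'+R').
\]
This linear system has no singular point in $\C^*$. Hence $Q$ is a polynomial matrix.

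For $t>0$ put $Y=t^{-\delta}Q\,t^{\delta'}$. Then
\[
t^2\frac{dY}{dt}=(t^{-\delta}R\,t^{\delta})\,Y-Y\,(t^{-\delta'}R'\,t^{\delta'}),
\]
so $\|dY/dt\|\leq Ct^{-1-1/d}\|Y\|$ for $t\geq1$. By Gr\"onwall's lemma $Y$ is bounded, that is,
\[
Q_{ml}=O\big(t^{(\deg e_m-\deg e'_l)/d}\big)\qquad(t\to+\infty).
\]
Take the row for which $e_m=z_i$. Its entries are polynomials which are $O(t^{1/d})$, hence constants, and they vanish when $\deg e'_l\geq2$. So there is an affine function $\ell_i$ with $\la{z_i}_{H,0}=\la{\ell_i}_{K,0}$.

Apply $\tau_j$ to this identity and to $S_H=S_K$. We obtain
\[
\la{z_i}_{H,p_j}=c_j\la{\ell_i}_{K,p'_j},\qquad \la{1}_{H,p_j}=c_j\la{1}_{K,p'_j}.
\]
Dividing and setting $t=0$ gives $z_i(p_j)=\ell_i(p'_j)$. The affine map $A=(\ell_1,\dots,\ell_N)$ thus sends $p'_j$ to $p_j$. It is linear because $p_1=p_1'=0$. It is invertible because the $p_j$ lie in no hyperplane.
\end{proof}

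\subsection{End of the proof}

The polynomial $P=H\circ A-K$ has degree at most $d$. It vanishes, together with its differential, at every $p'_j$. By \eqref{red} at $t=0$,
\[
P=\sum_m\beta_me'_m+\sum_ia_i\,\partial_iK,\qquad \beta_m\in\C,\quad\deg a_i\leq1 .
\]
Evaluation at the $p'_j$ gives $\beta_m=0$. Differentiation at $p'_j$ then gives $a_i(p_j')=0$, since the Hessian of $K$ is invertible there. The $p'_j$ lie in no affine hyperplane, so $a_i=0$. Hence $K=H\circ A$, and $\det A=\pm1$ by (L3).

Any linear map with $K=H\circ A$ is invertible and sends $p'_j$ to $p_j$, because the critical values are distinct. So $A$ is unique. If $H$ and $K$ are real, uniqueness gives $\bar A=A$. \qed

\section{Proof of Theorem \ref{plane}}

By Theorem \ref{effective} a), $T_K=\pm T_H$. By (L4), $S_K=\pm S_H$. Theorem \ref{volume} applies. \qed

\section{Proof of Theorem \ref{birkhoff}}

If $B_K=B_H$, then $K=H\circ\varphi$ for a formal symplectic map $\varphi$. Its Jacobian is $1$, so $S_K=\pm S_H$ by (L3). Theorem \ref{volume} gives a). The map $A$ belongs to the complex orthogonal group $O$ of the quadratic form $H_2$.

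An affine change of variables and the addition of a constant bring any ultra-Morse polynomial of degree $d$ into $\cP_d$. So such polynomials are generic in $\cP_d$. For $n=1$ we have $O=\cG$, and b) follows.

Let now $n\geq2$ and $d\geq6$. We must show that $A$ preserves the symplectic form up to sign. For $A\in O$, let $Z_A\subset\cP_d$ be the algebraic set of those $H$ for which $B_{H\circ A}$ and $B_H$ agree up to degree $3$ in the actions. It depends only on the coset $A\T$. It is enough to prove the following lemma.

\begin{lem}\label{generic}
The union of the $Z_A$, $A\in O\setminus\cG$, is not Zariski dense in $\cP_d$.
\end{lem}

\begin{proof}
For a polynomial $G$, let $[G]\in\C[I]$ be the sum of its $\T$-invariant monomials. The part of degree $k$ of $B_H$ is $[H_{2k}]$ plus a polynomial expression in $H_3,\dots,H_{2k-1}$. Define, on forms of degree $2k$, the linear map
\[
D_k(G)=[G\circ A]-[G].
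\]
On $Z_A$, the value of $D_2(H_4)$ is prescribed by $H_3$, and that of $D_3(H_6)$ by $H_3,H_4,H_5$. Hence
\begin{equation}\label{codim}
\codim Z_A\geq\rk D_2+\rk D_3 .
\end{equation}
The forms of degree $2k$ carry a nondegenerate $O$-invariant symmetric bilinear form, for which $G\mapsto[G]$ is the orthogonal projection. The transpose of $D_k$ is therefore $P\mapsto P\circ A^{-1}-P$, defined on the space $\C[I]_k$ of forms of degree $k$ in the actions. Thus
\begin{equation}\label{rank}
\rk D_k=\dim\C[I]_k-\dim\{P\in\C[I]_k:P\circ A=P\}.
\end{equation}

The torus $\T$ is maximal in $O$. Let $\cN$ be its normalizer. The group $\cN/\T$ is finite. It acts by permuting the forms $J_j=\lambda_jI_j$ and by exchanging $x_j$ with $y_j$ for some of the indices.

\medskip
\noindent\textbf{Case 1: $A\in\cN\setminus\cG$.} There are finitely many cosets, so we only need $Z_A\neq\cP_d$. If $A$ moves some $J_j$, then $D_2(J_j^2)\neq0$ and \eqref{codim} applies. Otherwise, modulo $\T$ and after renumbering, $A$ fixes $x_1,y_1$ and exchanges $x_2,y_2$. Take
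\[
H=H_2+x_1^2x_2+y_1^2y_2,\qquad H\circ A=H_2+x_1^2y_2+y_1^2x_2 .
\]
One step of normalization gives the parts of degree $2$ of their normal forms:
\[
-\frac{4I_1I_2+I_1^2}{2\lambda_1+\lambda_2}\qquad\text{and}\qquad-\frac{4I_1I_2-I_1^2}{2\lambda_1-\lambda_2}.
\]
They differ, so $H\notin Z_A$.

\medskip
\noindent\textbf{Case 2: $A\notin\cN$.} Let $\Gamma\neq\T$ be the connected algebraic subgroup of $O$ generated by $\T$ and $A^{-1}\T A$. Its Lie algebra is the sum of that of $\T$ and of some root spaces. So only finitely many groups $\Gamma$ occur. Maximal tori of $\Gamma$ are conjugate in $\Gamma$, hence $A\in\cN\Gamma$. The cosets $A\T$ which give rise to a given $\Gamma$ thus lie in a variety of dimension $\dim\Gamma/\T$. By counting dimensions in the incidence variety $\{(A\T,H):H\in Z_A\}$, it suffices to prove
\begin{equation}\label{goal}
\codim Z_A>\dim\Gamma/\T .
\end{equation}

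Put $X_j=\lambda_jx_j$, so that $J_j=X_jy_j$. To each pair of indices $\{i,j\}$ correspond four root spaces. They are spanned by $X_i\partial_{X_j}-y_j\partial_{y_i}$ and by the fields obtained from it by exchanging $X$ and $y$ in the index $i$, in the index $j$, or in both. Each of these fields sends $P(J)$ to a monomial times $\partial_{J_j}P-\partial_{J_i}P$.

Join $i$ and $j$ if one of their root spaces lies in the Lie algebra of $\Gamma$. Let $n_1,\dots,n_m$ be the sizes of the connected components of this graph, and put $s=n-m+1\geq2$. Since $n_a\leq s$ and $\sum(n_a-1)=s-1$,
\[
\dim\Gamma/\T\leq\sum_a2n_a(n_a-1)\leq2s(s-1).
\]

If $P\in\C[I]$ satisfies $P\circ A=P$, it is invariant under $\T$ and $A^{-1}\T A$, hence under $\Gamma$. So $\partial_{J_i}P=\partial_{J_j}P$ along every edge, and $P$ is a polynomial in the $m$ sums of the $J_j$ over the components. By \eqref{rank},
\[
\rk D_k\geq\binom{n+k-1}{k}-\binom{m+k-1}{k}\geq\binom{s+k-1}{k}-1 .
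\]
For the last inequality, note that the middle term counts the monomials of degree $k$ in $n$ variables which involve one of the last $s-1$ variables. The right side counts those among them which involve only the last $s$ variables. Now \eqref{codim} gives
\[
\codim Z_A\geq\binom{s+1}2+\binom{s+2}3-2=\frac{(s-1)(s+3)(s+4)}6 .
\]
This exceeds $2s(s-1)$, because $s^2-5s+12>0$. We have proved \eqref{goal}.
\end{proof}

Take for $U$ a nonempty Zariski open set of ultra-Morse Hamiltonians of degree $d$ which avoids the union in Lemma \ref{generic}. This proves b). \qed

\part{Conclusion and perspectives}
\setcounter{section}{0}

\section{Low degrees in several degrees of freedom}

For $n\geq2$ and $d=3,4,5$, the normal form determines an ultra-Morse Hamiltonian up to a linear map. We have not proved that this map is generically symplectic or antisymplectic. Lemma \ref{generic} uses the linear dependence of the normal form on $H_4$ and $H_6$. In lower degree one has to control its nonlinear terms, for which the mould expansions used in \cite{CP} may be suitable.

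\section{Hamiltonians of different degrees}

If $\Phi$ is a polynomial map of the plane with Jacobian $1$ and $\Phi(0)=0$, then $H\circ\Phi$ and $H$ have the same period function. Removing the bound on $\deg K$ from Theorem \ref{plane} therefore leads to the Jacobian conjecture. One may ask whether, for a very general $H$ of large degree, every polynomial with the period function of $H$ is obtained from a polynomial map with Jacobian $\pm1$.

\section{The isochronous ideal}

Theorem \ref{effective} gives equations for the set $\cI_d$. It does not bound the number of generators of the ideal spanned by all the $Carr_{2j}$, and it does not cover vector fields which are not Hamiltonian. It reduces the conjecture of \cite{JV} in each fixed degree to an explicit finite system of real equations, but we do not decide that conjecture here.

\appendix

\section{Notations}

\begin{itemize}
\item $\mu=(d-1)^N$, the number of critical points of an ultra-Morse polynomial;
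\item $T_H$, $B_H$, $S_H$, the period function, the Birkhoff normal form and the Laplace series of $H$;
\item $M$, the $\C(t)$-span of the Laplace series at the origin, and $\tau_j$, the passage to the critical point $p_j$;
\item $\T\subset\cG\subset\cN\subset O$, the torus, its extension by $\sigma$, its normalizer, and the orthogonal group of $H_2$.
\end{itemize}

\section{Technical results}

\subsection*{Proof of Lemma \ref{bezout}}

For an algebraic set $Y\subset\mathbb P^N$, let $\beta(Y)$ be the sum of $(d-1)^{\dim Y'}\deg Y'$ over its irreducible components $Y'$. By B\'ezout's theorem, intersecting $Y$ with the zero set of a form of degree $d-1$ does not increase $\beta$. Homogenize the $\partial_iF$ in degree $d-1$, and let $Z$ be their common zero set. Then $\beta(Z)\leq\beta(\mathbb P^N)=\mu$.

The polynomial $F$ is constant on each component of its critical set, so at least $\mu$ components of $Z$ meet $\C^N$. A component of positive dimension contributes at least $2$ to $\beta(Z)$. Hence $Z$ consists of exactly $\mu$ points, all in $\C^N$. By B\'ezout's theorem they are simple, so they are nondegenerate critical points. As $Z$ has no point at infinity, the $\partial_iF_d$ vanish simultaneously only at the origin. \qed

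\subsection*{Proof of Lemma \ref{growth}}

Let $e=\deg H$. A linear change of determinant $1$ modifies $y\,dx$ by an exact form, so we may assume that $H$ contains the monomial $y^e$. The curve $\{H=h\}$ is then a finite branched cover of the $x$-line, and on it $|y|\leq C(1+|x|+|h|^{1/e})$.

The branch points are the roots in $x$ of the discriminant $\Delta(x,h)$ of $H-h$ with respect to $y$. This polynomial has degree $e-1$ in $h$. Let $\alpha(h)$ be its leading coefficient in $x$, and let $\varrho(h)$ be $1$ plus the largest modulus of a branch point. Cauchy's bound for roots gives
\[
\varrho=O(|h-c|^{-\ord_c\alpha})\quad(h\to c\in\C),\qquad
\varrho=O(|h|^{\,e-1-\deg\alpha})\quad(h\to\infty).
\]

Let $h$ tend to $c$, or to $\infty$, along a ray. Order the distinct branch points lexicographically by real and imaginary parts, and join consecutive points by segments. This gives a simple arc, and the level curve retracts by deformation onto its preimage. The branch points are semialgebraic functions on the ray, so their number and their order are eventually constant. From then on the arc moves by an isotopy, and a continuous family of cycles is represented by a fixed integer combination of lifts of its segments. Therefore
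\[
|a_\gamma(h)|\leq C\varrho\,(\varrho+|h|^{1/e}).
\]
We may take $\kappa_c=2\ord_c\alpha$ for $c\in\C$, and $\kappa_\infty=2(e-1-\deg\alpha)+1$. Their sum is $2e-1\leq 2d$. \qed

\end{document}
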